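\documentclass{amsart}
\usepackage{amssymb,mathtools,esint}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ord}{Ord}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Singular Strata for Riemannian Complexes]{Rectifiability of the Singular Strata for Harmonic Maps to Arbitrary Riemannian Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

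\subjclass[2020]{Primary 58E20; Secondary 53C43, 35B60}

\begin{abstract}
We show that every singular stratum of a harmonic map from a Riemannian manifold to a locally finite Riemannian complex with totally geodesic faces is countably rectifiable. Neither a curvature bound nor a DM-structure is assumed. The proof applies to targets that agree to second order with a product having a metric cone as a factor, and it contains the theorem of Stoner and Sun for NPC DM-complexes. Its main step is a strong unique continuation theorem for the singular component. The result fails if the faces are not totally geodesic, or if the order of agreement is less than two. For right-angled hyperbolic buildings we also prove that the whole singular set has locally finite Minkowski content in codimension two.
\end{abstract}

\maketitle

\section{Introduction}

Gromov and Schoen \cite{gs} introduced harmonic maps into nonpositively curved (NPC) Riemannian complexes in order to prove $p$-adic superrigidity. They showed that the singular set has codimension at least two when the complex is $F$-connected, meaning that adjacent cells lie in a common flat. Daskalopoulos and Mese \cite{dm} extended this to DM-complexes, in which adjacent cells lie in a common totally geodesic smooth manifold. Their theorem underlies the superrigidity of hyperbolic buildings \cite{dmv}.

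The finer structure of the singular set has been studied by the method of Naber and Valtorta \cite{nv}, in the form adapted to frequency functions in \cite{dmsv}. For $F$-connected targets, Dees \cite{dees} proved that the singular set is rectifiable, and Breiner and Dees \cite{bd} proved the same for each stratum. The work closest to ours is that of Stoner and Sun \cite{ss}. They prove that if $u$ is a harmonic map from a domain in $\RR^n$ to an NPC DM-complex, then its $k$-th singular stratum is countably $k$-rectifiable for $k\le n-2$.

The DM condition is restrictive. It already fails for a two-dimensional cone of angle greater than $2\pi$, where the preimage of the vertex can contain a hypersurface \cite[Introduction]{gs}. We remove both this condition and the curvature bound. As in \cite[Section 2.1]{dm2}, the faces of a \emph{Riemannian complex} are required to be totally geodesic in the cells containing them. A \emph{harmonic map} is a continuous local energy minimizer, and $\Omega$ is a smooth Riemannian manifold of dimension $n\ge2$.

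Given $u:\Omega\to X$, let $\Gamma(u)$ be the closed set of points having no neighborhood that is mapped into a single open cell. A harmonic map is smooth off $\Gamma(u)$. Near $x\in\Gamma(u)$, Fermi coordinates along the open cell containing $u(x)$ give a splitting $u=(V,v)$. The \emph{singular component} $v$ takes values in the normal cone of the cell. Following \cite{bd,ss}, we stratify by the tangent maps of $v$:
\[
\Gamma^k(u)=\{x\in\Gamma(u):\text{no tangent map to $v$ at $x$ is $(k+1)$-homogeneous}\}.
\]

\begin{theorem}\label{thm:main}
Let $u:\Omega\to X$ be a harmonic map into a locally finite Riemannian complex. Then $\Gamma^k(u)$ is countably $k$-rectifiable for every $k\in\{0,\dots,n-1\}$, and $\Gamma^{n-1}(u)=\Gamma(u)$.
\end{theorem}

This follows from a local theorem, valid for any splitting in which the metric differs from a product by $O(|v|^2)$. We call such a metric an \emph{asymptotic product} (Definition \ref{def:product}). No derivative of the metric is controlled, and the cone factor is an arbitrary metric cone. The strata $\cS^k(v)$ are given in Definition \ref{def:strata}. For locally compact cones they are the usual strata defined by tangent maps.

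\begin{theorem}\label{thm:local}
Let $\Omega$ be connected and let $u=(V,v)$ be a harmonic map from $\Omega$ to an asymptotic product $U\times\cC(a)$, with $v\not\equiv0$. Assume that $u$ is locally Lipschitz, or that $U$ is a smooth Riemannian manifold and $u$ locally satisfies the Morrey bound \eqref{eq:morrey}. Put $Z=v^{-1}(0)$.
\begin{enumerate}
\item[(i)] At every $x\in Z$, the map $v$ vanishes to a finite order $\Ord(x)>0$.
\item[(ii)] $\cS^k(v)$ is countably $k$-rectifiable for $0\le k\le n-1$, and $\cS^{n-1}(v)=Z$. The quantitative strata locally satisfy $|B_s(\cS^k_{\eta,s,R}(v))|\le Cs^{n-k}$, with $C$ independent of $s$.
\item[(iii)] $Z$ has locally finite $(n-1)$-dimensional upper Minkowski content.
\item[(iv)] $\{\Ord\ne1\}$ is countably $(n-2)$-rectifiable. For each $\eps>0$, the set $\{\Ord\ge1+\eps\}$ has locally finite $(n-2)$-dimensional upper Minkowski content.
\end{enumerate}
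\end{theorem}

The regularity hypothesis is automatic for NPC targets \cite[Theorem 2.4.6]{ks} and for locally finite complexes (Lemma \ref{lem:morrey}). Applied to the splittings of \cite{dm}, Theorem \ref{thm:local} gives the main theorem of \cite{ss} on every Riemannian domain (Corollary \ref{cor:dm}). For $F$-connected targets, this extension of the domain was anticipated in \cite[Remark 1.2]{bd}.

Since the base $U$ may itself be singular, we can also strengthen the conclusion of \cite{ss} for a basic class of DM-complexes. For a map into a building, $\cS(u)$ denotes the set of points having no neighborhood that is mapped into an apartment. The analogue for trees is known \cite{alper,dees}.

\begin{theorem}\label{thm:building}
Let $u:\Omega\to X$ be a harmonic map into a locally finite right-angled hyperbolic building. For every compact $K\subset\Omega$ there is $C$ such that, for all small $s$,
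\[
|B_s(\cS(u)\cap K)|\le Cs^2,\qquad |B_s(\Gamma(u)\cap K)|\le Cs.
\]
\end{theorem}

For a general complex, our Minkowski bounds concern the preimage of one open cell at a time, and we make no such claim for all of $\Gamma(u)$. All constants may depend on $u$. The geometric hypotheses that remain in Theorems \ref{thm:main} and \ref{thm:local} cannot be dropped.

\begin{proposition}\label{prop:sharp}
The zeroth stratum of a Lipschitz harmonic map can have positive $n$-dimensional measure in either of the following cases:
\begin{enumerate}
\item[(a)] the target is an NPC complex with smooth cells whose faces need not be totally geodesic;
\item[(b)] the exponent $2$ in the definition of an asymptotic product is replaced by any smaller number.
\end{enumerate}
\end{proposition}

The main difficulty is that $v$ is not harmonic. The arguments of \cite{dm,ss} recover variational formulas for $v$ by computing inside DMs, on a regular set already known to be large. No such set is available here. We use minimality alone, which shows that $v$ is an almost minimizer. The resulting error is just small enough for a Carleman estimate, and this gives unique continuation. Once $v$ has finite order, a continuity argument makes the smoothed order monotone.

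Halavati and Spolaor \cite{hs} derived Carleman estimates from exact inner and outer variations for $Q$-valued maps. See also \cite{fsv} for unique continuation in nonlinear variational problems. Our rectifiability argument follows the scheme of \cite{nv,dmsv}, with symmetry measured by directional energy as in \cite{hsv}. A commutator identity shortens the comparison of orders at different points.

\subsection{Outline of this paper}
\begin{itemize}
\item Section \ref{sec:prelim} constructs a stress tensor for arbitrary metric targets and proves the Morrey bound.
\item Section \ref{sec:strata} defines the splittings and the strata.
\item Section \ref{sec:uc} proves unique continuation for $v$.
\item Section \ref{sec:order} treats the smoothed order and tangent maps.
\item Sections \ref{sec:pinch} and \ref{sec:flat} relate pinching to symmetry and to mean flatness.
\item Section \ref{sec:results} proves the results stated above.
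\item The Appendix contains the covering argument.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Riemannian complexes and cones}
A \textbf{Riemannian complex} is a complex of compact convex polyhedra, each with a Riemannian metric that is smooth up to the boundary. The metrics agree on common faces, and each face is totally geodesic in every cell containing it. We use the induced length metric.

A \textbf{metric cone} $\cC$ is the Euclidean cone over a metric space. We write $0$ for its vertex, $|p|=d(p,0)$, $\lambda p$ for dilation, and $\cC(a)=\{|p|<a\}$. A set is \textbf{countably $k$-rectifiable} if it is covered, up to an $\mathcal H^k$-null set, by countably many Lipschitz images of subsets of $\RR^k$.

\subsection{Energy and domain variations}
A $W^{1,2}$ map $w$ from $\Omega$ to a metric space has, at almost every $x$, an approximate metric differential $m=m_w$. This is a seminorm on $T_x\Omega$. Up to normalization, the energy density of \cite{ks} is $e(w)=\mathbb E[m^2]$, where $\mathbb E$ denotes integration against the standard Gaussian measure on $T_x\Omega$; see \cite[Section 4]{lw}. Since $m^2$ is convex, its Hessian is a nonnegative matrix-valued measure. Define
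\[
\Pi=\tfrac12\,\mathbb E[\operatorname{Hess}m^2],\qquad
\cI(Y)=\int e(w)\dv Y-2\langle\Pi,\nabla Y\rangle .
\]
The form $\Pi$ depends linearly on $m^2$, and it equals $m^2$ when $m^2$ is quadratic. For a $C^2$ function $f$ and a $C^2$ vector field $Y$ supported in the closure of $B=B_s(y)$, put
\[
\|f\|_B=\sup(|f|+s|\nabla f|),\qquad \|Y\|_B=\sup(s^{-1}|Y|+|\nabla Y|+s|\nabla^2Y|).
\]

\begin{lemma}\label{lem:stress}
We have $\Pi\ge0$ and $\tr\Pi=e(w)$. For each $\eps>0$ there is $C_\eps=C(n,\eps)$ with
\begin{equation}\label{eq:directional}
m(\xi)^2\le\eps|\xi|^2\tr\Pi+C_\eps\Pi(\xi,\xi).
\end{equation}
If $\|Y\|_B\le1$ and $F_t$ is the flow of $Y$, then for $|t|\le1$,
\begin{equation}\label{eq:taylor}
\int_Be(w\circ F_t)=(1+O(t^2))\int_Be(w)-t\,\cI(Y).
\end{equation}
\end{lemma}

\begin{proof}
Gaussian integration by parts and homogeneity give $\mathbb E[\Delta m^2]=\mathbb E[\xi\cdot\nabla m^2]=2\mathbb E[m^2]$. If $\Pi(\xi,\xi)=0$, then $m^2$ is affine and nonnegative on lines parallel to $\xi$, so $m(\xi)=0$. Now \eqref{eq:directional} follows from the compactness of the set of seminorms with $\mathbb E[m^2]=1$.

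The energy of $w\circ F_t$ is the energy of $w$ for the domain metric $g_t=F_{-t}^*g$, whose first two $t$-derivatives are bounded. The Gaussian measure of a metric $g$ has covariance $g^{-1}$. Hence $\mathbb E[m^2]$ is smooth in $g^{-1}$, its first two derivatives are $O(\mathbb E[m^2])$, and its first derivative is $\Pi$. Taylor's formula gives \eqref{eq:taylor}.
\end{proof}

\subsection{Harmonic maps into Riemannian complexes}
The Morrey bound that we need is
\begin{equation}\label{eq:morrey}
\int_{B_r(x)}e(u)\le Cr^{n-2+2\gamma}
\end{equation}
for some $\gamma\in(0,1]$ and all small balls near a given point. It implies $u\in C^{0,\gamma}$. Results like the next lemma go back to \cite{lin} for cones and to \cite{wang} for piecewise regular targets in Euclidean space. We give a proof in our setting.

\begin{lemma}\label{lem:morrey}
A harmonic map into a locally finite Riemannian complex satisfies \eqref{eq:morrey} near every point.
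\end{lemma}

\begin{proof}
Triangulate so that the image of the point is a vertex. Realize its closed star $\Sigma$ in $\RR^q$ by barycentric coordinates, and let $G$ denote the metrics on the simplices. Locally $u$ maps into $\Sigma$, and $e(u)=\tr u^*G$ is comparable to the Euclidean density. As a finite contractible complex, $\Sigma$ is a Lipschitz retract of $\RR^q$. Thus $u$ is a quasi-minimum of the Dirichlet integral. By \cite{gg} it satisfies Caccioppoli's inequality and, for some $p>1$,
\begin{equation}\label{eq:gehring}
\Big(\fint_{B_{r/2}}e(u)^p\Big)^{1/p}\le C\fint_{B_r}e(u).
\end{equation}
Put $\Theta(r)=\exp(Cr)\,r^{2-n}\int_{B_r}e(u)$. By continuity and Caccioppoli's inequality, $\Theta$ is uniformly small on small balls. Since $\cI=0$ for $u$, the usual monotonicity formula shows that $\Theta$ is nondecreasing and
\begin{equation}\label{eq:mono}
r^{2-n}\int_{B_r\setminus B_{r/4}}|\partial_ru|^2\le C(\Theta(r)-\Theta(r/4)).
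\end{equation}

Let $\ell=\Theta(r)^{1/2}>0$. By the Poincar\'e inequality there is $Q\in\Sigma$ with $\fint_{B_r}|u-Q|^2\le C\ell^2$. Fix $A\ge4q$. For some $b=A^{2i}\ell$ with $0\le i\le q$, no coordinate of $Q$ lies in $(b,A^2b]$. Define $P\in\Sigma$ by replacing the coordinates that are at most $b$ by zero and adding their sum to the largest coordinate. Then $|P-Q|\le2qb$, and every simplex meeting $B_{2Ab}(P)$ contains $P$.

Set $Y(y)=\chi(|y-P|/Ab)(y-P)$, where $\chi$ is a cutoff equal to $1$ on $[0,1]$ and supported in $[0,2)$. On each simplex $\mathcal L_YG\ge-CG$. If $\ell$ is small in terms of $A$, then also $\mathcal L_YG\ge G$ on $B_{Ab}(P)$. Let $\zeta$ be a radial cutoff between $B_{r/4}$ and $B_{r/2}$. The maps $u-t\zeta Y(u)$, $0\le t<1$, are competitors. Differentiating at $t=0$ gives
\[
\int_{B_{r/4}}e(u)\le C\int_{B_{r/2}\cap\{|u-P|>Ab\}}e(u)+\frac{CAb}{r}\int_{B_r\setminus B_{r/4}}|\partial_ru|.
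\]
Where $|u-P|>Ab$ we have $|u-Q|>A\ell/2$, so this set has relative measure at most $CA^{-2}$. For $A$ large, \eqref{eq:gehring} and \eqref{eq:mono} yield
\[
\Theta(r/4)\le\tfrac14\Theta(r)+C_A\Theta(r)^{1/2}(\Theta(r)-\Theta(r/4))^{1/2}.
\]
Hence $\Theta(r/4)\le\theta\,\Theta(r)$ for a fixed $\theta<1$, and iteration proves \eqref{eq:morrey}.
\end{proof}

\section{Splitting and singular strata}\label{sec:strata}

\subsection{Local splitting}
\begin{definition}\label{def:product}
Let $U$ be a metric space, $\cC$ a metric cone, and $d_0$ the Euclidean product metric on $U\times\cC(a)$. A metric $d_G$ on this set is an \textbf{asymptotic product} if it is bi-Lipschitz to $d_0$ and there is $\kappa$ such that
\[
\limsup_{q,q'\to(b,p)}\left|\frac{d_G(q,q')}{d_0(q,q')}-1\right|\le\kappa|p|^2\qquad\text{for all }(b,p)\in U\times\cC(a).
\]
\end{definition}

Comparing metric differentials, we see that every Sobolev map $(V,v)$ into an asymptotic product satisfies
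\begin{equation}\label{eq:product}
e\big((V,v)\big)=(1+O(|v|^2))\,(e(V)+e(v))\quad\text{a.e.}
\end{equation}

\begin{lemma}\label{lem:fermi}
Let $p$ lie in an open cell $F$ of a locally finite Riemannian complex. Fermi coordinates identify a neighborhood of $p$ with an asymptotic product $U\times\cC(a)$. Here $U=U\times\{0\}$ is a neighborhood of $p$ in $F$, and $\cC$ is the normal cone of $F$.
\end{lemma}

\begin{proof}
For a cell $S\supset F$ and $b\in F$, let $N_bS$ be the cone of inward vectors normal to $F$. Parallel transport along $F$ preserves the tangent spaces of all faces between $F$ and $S$. So the unit generators of the extreme rays of $N_bS$ are parallel. They span the normal space. Thus parallel transport identifies $N_bS$ with $N_pS$, independently of the path and compatibly with faces. Let $\cC=\bigcup_SN_pS$ with its length metric, and put $\Psi(b,\nu)=\exp_b\nu$.

We check that $\Psi$ respects cells. Let $c$ be a unit speed geodesic with $c'(0)$ interior to $N_bS$. Let $T=S\cap\{l=0\}$ be a facet containing $F$, where $l$ is affine and nonnegative on $S$. The Hessian of $l$ vanishes on vectors tangent to $T$, and $\dist(\cdot,T)\le Cl$ on the polyhedron $S$. Hence $f=l\circ c$ satisfies $|f''|\le C(|f|+|f'|)$ while $c$ stays in $S$. By Gronwall's inequality, $f(t)=f'(0)t(1+O(t))$. So $c$ stays in the interior of $S$ for a uniform time. The same holds in each face.

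It follows that $\Psi$ is well defined near $(p,0)$, and that it maps the interior and boundary of $U\times N_pS$ to those of $S$. It is the restriction of a local diffeomorphism. Since the interior of $S$ is locally connected at $p$, its image contains a neighborhood of $p$ in $S$.

Finally, $d\Psi(b',\nu')=J(1)$, where $J$ is the Jacobi field along $t\mapsto\exp_b(t\nu)$ with $J(0)=b'$ and $J'(0)=\nu'$. In a parallel frame, $J(1)=b'+\nu'+O(|\nu|^2)(|b'|+|\nu'|)$. Thus $\Psi$ changes the speed of curves by a factor $1+O(|\nu|^2)$. Both metrics are length metrics, so the lemma follows after shrinking $U$ and $a$.
\end{proof}

\subsection{Singular strata}
For a splitting $u=(V,v)$, write $\rho=|v|$ and $Z=\{\rho=0\}$. If $x\in Z$ is not interior to $Z$, define
\[
h(x,r)=\Big(\fint_{B_r(x)}\rho^2\Big)^{1/2},\qquad v_{x,r}(z)=\frac{v(\exp_x(rz))}{h(x,r)}.
\]
The \textbf{order} is $\Ord(x)=\lim_{r\to0}\log h(x,r)/\log r$. A \textbf{tangent map} is an $L^2_{\rm loc}$ limit of maps $v_{x,r_i}$ with $r_i\to0$. It is \textbf{$k$-homogeneous} if it is homogeneous and invariant under translation by a $k$-dimensional subspace.

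\begin{definition}\label{def:strata}
The map $v$ is \textbf{$(\eta,r,k)$-invariant} at $x$ if there is a $k$-dimensional subspace $L\subset T_x\Omega$ such that
\[
\fint_{B_1}d\big(v_{x,r}(z+\xi),v_{x,r}(z)\big)^2dz\le\eta\qquad\text{for all }\xi\in L,\ |\xi|\le1.
\]
Let $\cS^k_{\eta,s,R}(v)$ be the set of $x\in Z\setminus\operatorname{int}Z$ at which $v$ is $(\eta,r,k+1)$-invariant for no $r\in[s,R]$. Put
\[
\cS^k(v)=\bigcup_{\eta,R>0}\ \bigcap_{0<s<R}\cS^k_{\eta,s,R}(v).
\]
\end{definition}

\section{Unique continuation for the singular part}\label{sec:uc}

In Sections \ref{sec:uc}--\ref{sec:flat} and the Appendix, $u$ is as in Theorem \ref{thm:local} and $x_0\in Z$ is fixed. All balls lie well inside a small neighborhood of $x_0$ on which $u$ minimizes energy, $\rho<a/2$, and \eqref{eq:morrey} holds. We take $\gamma=1$ in the Lipschitz case and $\gamma<1$ otherwise.

From now on $e$, $\Pi$ and $\cI$ refer to $v$. The formula for the cone metric gives $m_v^2=d\rho^2+(m^\circ)^2$, where the angular part $m^\circ$ is a seminorm. For a smooth function $f>0$ it gives $m_{fv}^2=d(f\rho)^2+f^2(m^\circ)^2$. Consequently
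\[
\Pi=d\rho\otimes d\rho+\Pi^\circ,\qquad\Pi^\circ\ge0,
\]
and the energy of $(1+tf)v$ has derivative $2\cO(f)$ at $t=0$, where
\[
\cO(f)=\int fe+\rho\,\langle\nabla\rho,\nabla f\rangle.
\]

\subsection{Almost minimality}
For $B=B_s(y)$, let $\omega(B)$ be the least number such that $\rho^2\le\omega(B)$ on $B$ and
\[
\int_Bf^2e(V)\le\omega(B)\int_B\big(|\nabla f|^2+s^{-2}f^2\big)\qquad\text{for all }f\in W^{1,2}(B).
\]

\begin{lemma}\label{lem:omega}
We have $\omega(B)\le Cs^{2\gamma}+\sup_B\rho^2$. If $s\le d$ and $\rho\le m$ on $B_{2d}(y)$, then
\begin{equation}\label{eq:omega}
\omega(B)\le C\big(s^2d^{2\gamma-2}+m^2s^{2\gamma}\big)+\sup_B\rho^2.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that
\begin{equation}\label{eq:A}
\int_{B_t(y')}e(V)\le A\,t^{n-2}(t/s)^{2\gamma}\qquad(y'\in B,\ t\le s).
\end{equation}
With $f_1=|\nabla f|+|f|/s$, we have $|f(z)|\le C\int_Bf_1(z')|z-z'|^{1-n}dz'$. By Cauchy--Schwarz, $f(z)^2\le Cs^\gamma\int_Bf_1(z')^2|z-z'|^{2-n-\gamma}dz'$. Integrating against $e(V)$ and using \eqref{eq:A} on dyadic annuli, we get $\int_Bf^2e(V)\le CA\int_Bf_1^2$. By \eqref{eq:morrey} we may take $A=Cs^{2\gamma}$. This proves the first claim, and also \eqref{eq:omega} when $\gamma=1$.

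Let $\gamma<1$, $y'\in B$ and $t\le d$. Use normal coordinates at $y'$, and a convex coordinate patch of $U$ with the metric frozen at $V(y')$. Let $V'$ be the Euclidean harmonic extension of $V|_{\partial B_t(y')}$. Freezing the metrics causes a relative error $O(t^\gamma)$. Comparing $u$ with $(V',v)$, and using \eqref{eq:product} and \eqref{eq:morrey}, we find
\[
\fint_{B_t}|D(V-V')|^2=\fint_{B_t}\big(|DV|^2-|DV'|^2\big)\le Ct^\gamma\fint_{B_t}|DV|^2+Cm^2t^{2\gamma-2}.
\]
Since $|DV'|^2$ is subharmonic, $\varphi(t)=(\fint_{B_t}|DV|^2)^{1/2}$ satisfies
\[
\varphi(t/2)\le(1+Ct^{\gamma/2})\varphi(t)+Cmt^{\gamma-1}.
\]
Iterating from $t=d$ gives $\varphi(t)\le C(d^{\gamma-1}+mt^{\gamma-1})$. So \eqref{eq:A} holds with $A=C(s^2d^{2\gamma-2}+m^2s^{2\gamma})$.
\end{proof}

In particular, we may assume that $\omega(B)$ is small for all balls considered. Put $\cE_B(w)=\int_B(e(w)+s^{-2}|w|^2)$.

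\begin{lemma}\label{lem:var}
For $f$ and $Y$ supported in $\overline B$,
\begin{equation}\label{eq:var}
|\cO(f)|+|\cI(Y)|\le C\sqrt{\omega(B)}\,\big(\|f\|_B+\|Y\|_B\big)\,\cE_B(v).
\end{equation}
Moreover,
\begin{equation}\label{eq:cacc}
r^2\int_{B_r(y)}e\le C\int_{B_{2r}(y)}\rho^2.
\end{equation}
\end{lemma}

\begin{proof}
Suppose $w=v$ on $\partial B$ and $|w|\le2\sup_B\rho$. Comparing $u$ with $(V,w)$ gives
\begin{equation}\label{eq:almost}
\begin{split}
\int_B\big(e-e(w)\big)&\le C\int_B(\rho^2+|w|^2)\big(e(V)+e+e(w)\big)\\
&\le C\omega(B)\big(\cE_B(v)+\cE_B(w)\big).
\end{split}
\end{equation}
Normalize $\|f\|_B=\|Y\|_B=1$, and take $w=(1+tf)v$ or $w=v\circ F_t$ with $|t|\le1/2$. In both cases $\cE_B(w)\le C\cE_B(v)$. Using both signs of $t$ and \eqref{eq:taylor}, we obtain
\[
|t|\big(|\cO(f)|+|\cI(Y)|\big)\le C(t^2+\omega(B))\,\cE_B(v).
\]
The choice $|t|=\sqrt{\omega(B)}$ proves \eqref{eq:var}.

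If $f$ is the square of a cutoff function, \eqref{eq:var} gives
\[
s^2\int_{B_{s/2}}e\le\eps s^2\int_{B_s}e+C\int_{B_s}\rho^2
\]
on every ball, with $\eps$ as small as we wish. Let $Q$ be the supremum of $s^2\int_{B_{s/2}(z)}e$ over $B_s(z)\subset B_{2r}(y)$. Cover $B_{s/2}(z)$ by boundedly many balls of radius $s/8$ centered in it, and apply the inequality on their doubles. This gives $Q\le C\eps Q+C\int_{B_{2r}(y)}\rho^2$, and \eqref{eq:cacc} follows.
\end{proof}

\subsection{The Carleman estimate}
We say that $\rho$ vanishes to infinite order at $x$ if $\int_{B_r(x)}\rho^2=O(r^p)$ for every $p$.

\begin{lemma}\label{lem:carleman}
There are $\tau_0,R_0>0$ with the following property. Suppose that $\rho$ vanishes to infinite order at $x\in B_{R_0}(x_0)$, that $R\le R_0$ and $\tau\ge\tau_0$, and that $\rho\le\tau^{-2}$ on $B_R(x)$. Then $\rho\le(2\tau)^{-2}$ on $B_{(1-4\tau^{-1/2})R}(x)$.
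\end{lemma}

\begin{proof}
Put $r=d(x,\cdot)$ and $\eps=\tau^{-1/2}$, and let a dot denote $r\partial_r$. For a constant $K\ge1$ to be chosen, define
\[
b=r(R-r)^{\gamma-1}+r^{\gamma/2},\quad\beta=Kb,\quad
\lambda=\tau\exp\Big(-4\int_0^r\beta\,\frac{dt}t\Big),\quad\sigma=\lambda-\frac{n-2}2.
\]
Let $\Phi(r)>0$ solve $\dot\Phi=-2\lambda\Phi$. Note that $\int_0^Rb\,dt/t\le CR^{\gamma/2}$. If $R_0$ is small in terms of $K$, then for $r\le(1-\eps)R$,
\begin{equation}\label{eq:weight}
\tau/2\le\lambda\le\tau,\qquad\beta\le\eps^{-1},\qquad|\dot\beta|\le C\eps^{-1}\beta,\qquad|\ddot\beta|\le C\eps^{-2}\beta.
\end{equation}
The constants below use only \eqref{eq:weight}, so they do not depend on $K$, $\tau$ or $R$.

For small $\delta>0$, let $\zeta(r)$ be a cutoff supported in $[\delta,(1-2\eps)R]$ and equal to $1$ on $[2\delta,(1-3\eps)R]$, with $|\dot\zeta|\le C\tau$ and $|\ddot\zeta|\le C\tau^2$. Set
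\[
Y=\zeta\Phi\,r\nabla r,\qquad f=2\zeta\Phi(\sigma+\beta),\qquad e_\tau=e+\tau^2\rho^2/r^2 .
\]

\emph{Step 1: a lower bound.} Write $\approx$ for equality up to an error bounded by $C\int(\zeta r^2+|\dot\zeta|)\Phi e_\tau$. Since $\nabla(r\nabla r)=\mathrm{Id}+O(r^2)$,
\[
\cI(Y)+\cO(f)\approx\int\zeta\Phi\Big(2\beta e+4\lambda\Pi(\nabla r,\nabla r)+\big(2\dot\sigma+2\dot\beta-4\lambda(\sigma+\beta)\big)\frac{\rho\dot\rho}{r^2}\Big).
\]
We have $r^2\Pi(\nabla r,\nabla r)\ge\dot\rho^2\ge2\sigma\rho\dot\rho-\sigma^2\rho^2$ and $\dot\sigma=\dot\lambda=-4\beta\lambda$. Put $A=4\lambda\sigma-12\lambda\beta+2\dot\beta$. The last integral is at least
\[
\int\zeta\Phi\Big(2\beta e+\frac{A\rho\dot\rho-4\lambda\sigma^2\rho^2}{r^2}\Big)\approx\int\zeta\Phi\Big(2\beta e+\Big(\sigma A-\frac{\dot A}2-4\lambda\sigma^2\Big)\frac{\rho^2}{r^2}\Big),
\]
where we integrated by parts. Direct computation gives
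\[
\sigma A-\frac{\dot A}2-4\lambda\sigma^2=8\beta\lambda^2-4\beta\lambda\sigma-24\lambda\beta^2+(2\sigma+6\lambda)\dot\beta-\ddot\beta.
\]
By \eqref{eq:weight} this is at least $\beta(4\lambda^2-C\tau^{3/2})\ge\beta\tau^2/2$ for large $\tau$. Since $r^2\le b$, we conclude that
\begin{equation}\label{eq:lower}
\cI(Y)+\cO(f)\ge\Big(\frac K2-C\Big)\int\zeta b\,\Phi e_\tau-C\int|\dot\zeta|\Phi e_\tau.
\end{equation}

\emph{Step 2: an upper bound.} Cover the support of $\zeta$, with bounded overlap, by balls $B_i$ centered at points $y_i$ of the support and of radii $s_i=r_i/\tau$, where $r_i=r(y_i)$. Choose them to carry a partition of unity $\chi_i$ with $|\nabla^j\chi_i|\le Cs_i^{-j}$ for $j\le2$. On $B_i$ the functions $\Phi$, $b$ and $r$ vary by bounded factors. Also
\[
\|\chi_if\|_{B_i}+\|\chi_iY\|_{B_i}\le C\tau\Phi(y_i),\qquad\cE_{B_i}(v)\le C\int_{B_i}e_\tau.
\]
Because $\rho(x)=0$, we have $\rho^2\le C\tau^{-2}r_i^\gamma$ on $B_i$. So \eqref{eq:omega}, with $d=(R-r_i)/2$ and $m=\tau^{-2}$, gives
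\[
\tau\sqrt{\omega(B_i)}\le Cb(r_i).
\]
Summing \eqref{eq:var} over $i$, we obtain
\begin{equation}\label{eq:upper}
|\cI(Y)|+|\cO(f)|\le C\int_{\{\delta/2\le r\le(1-\eps)R\}}b\,\Phi e_\tau.
\end{equation}

\emph{Step 3: conclusion.} Fix $K$ large compared with the constants in \eqref{eq:lower} and \eqref{eq:upper}. Then
\[
\int_{\{\zeta=1\}}b\,\Phi e_\tau\le C\tau\int_{\{\delta/2\le r\le2\delta\}}\Phi e_\tau+C\tau\int_{\{1-3\eps\le r/R\le1-\eps\}}\Phi e_\tau.
\]
As $\delta\to0$, the first term on the right tends to zero. This follows from \eqref{eq:cacc}, infinite order vanishing, and $\Phi=O(r^{-2\tau})$. The second term is at most $C\tau^3\Phi((1-3\eps)R)$. Let $R'=(1-4\eps)R$. Since $be_\tau\ge\rho^2$ and $\dot\Phi\le-\tau\Phi$,
\[
\int_{B_{R'}(x)}\rho^2\le C\tau^3\Big(\frac{1-4\eps}{1-3\eps}\Big)^\tau\le C\tau^3\exp(-\sqrt\tau).
\]
H\"older continuity and $\rho(x)=0$ give $(\sup_{B_{R'}(x)}\rho)^{2+n/\gamma}\le C\int_{B_{R'}(x)}\rho^2$. The lemma follows for $\tau_0$ large.
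\end{proof}

\begin{proposition}\label{prop:uc}
The function $\rho$ does not vanish to infinite order at any point.
\end{proposition}

\begin{proof}
Increase $\tau_0$ so that $\prod_{i\ge0}(1-4(2^i\tau_0)^{-1/2})\ge1/2$. Then decrease $R_0$ so that $\rho\le\tau_0^{-2}$ on $B_{2R_0}(x_0)$. Suppose $\rho$ vanishes to infinite order at $x\in B_{R_0}(x_0)$. Applying Lemma \ref{lem:carleman} successively with $\tau=2^i\tau_0$ gives $\rho=0$ on $B_{R_0/2}(x)$. Since $x_0\in Z$ is arbitrary, the set of zeros of infinite order is open and closed. It is therefore empty.
\end{proof}

\section{Smoothed order for the singular part}\label{sec:order}

For $x\in Z$ let $d=d(x,\cdot)$, $Y_x=d\nabla d$, $\phi=(1-d^2/r^2)_+^3$ and $\psi=6(1-d^2/r^2)_+^2$. Define the following functions of $(x,r)$:
\begin{gather*}
H=r^{-n}\int\psi\rho^2,\qquad E=r^{2-n}\int\phi e,\qquad J=r^{-n}\int\psi\rho\,Y_x\rho,\qquad N=\frac EH,\\
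P=r^{-n}\int\psi\big((Y_x\rho-N\rho)^2+\Pi^\circ(Y_x,Y_x)\big).
\end{gather*}
By Proposition \ref{prop:uc}, $H>0$.

\begin{lemma}\label{lem:order}
There are $r_1,C_1>0$ and a compact neighborhood $Z_0$ of $x_0$ in $Z$ such that the \textbf{smoothed order} $\Ord_\phi=N+C_1r^\gamma$ satisfies, for $x\in Z_0$ and $r\le r_1$,
\begin{gather}
r\partial_r\Ord_\phi\ge P/H+r^\gamma,\qquad\gamma\le\Ord_\phi\le C,\label{eq:monotone}\\
\tfrac12r\partial_r\log H=\Ord_\phi+O(r^\gamma),\qquad J/H=\Ord_\phi+O(r^\gamma),\label{eq:height}\\
\int_{B_{2r}(x)}\rho^2+r^2\int_{B_r(x)}e\le C\int_{B_r(x)}\rho^2.\label{eq:doubling}
\end{gather}
In particular, $\Ord(x)$ exists and equals $\Ord_\phi(x,0+)$.
\end{lemma}

\begin{proof}
Let $D(x,r)=H(x,4r)/H(x,r)\ge4^{-n}$. By \eqref{eq:cacc}, $r^{2-n}\cE_{B_r(x)}(v)\le CDH$, and so $N\le CD$. Since $x\in Z$, we have $\omega(B_r(x))\le Cr^{2\gamma}$. Applying \eqref{eq:var} to $f=\phi$ and $Y=\phi Y_x$ gives
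\[
E=J+O(r^\gamma DH),\qquad r\partial_rE=2r^{-n}\int\psi\,\Pi(Y_x,Y_x)+O(r^\gamma DH).
\]
Integration by parts gives $r\partial_rH=2J+O(r^2H)$. Also $P=r^{-n}\int\psi\,\Pi(Y_x,Y_x)-2NJ+N^2H$. Therefore
\begin{equation}\label{eq:ode}
r\partial_r\log H=2N+O(r^\gamma D),\qquad r\partial_rN=2P/H+O(r^\gamma D^2).
\end{equation}

It remains to bound $D$. By Proposition \ref{prop:uc}, the ratio of the integrals of $\rho^2$ over $B_{16r_1}(x_0)$ and $B_{r_1/16}(x_0)$ stays bounded along some sequence $r_1\to0$. So there is $\Lambda$ such that, for arbitrarily small $r_1$,
\[
D(x,r)\le\Lambda\ \text{ for }r\in[r_1/4,r_1],\qquad N(x,r_1)\le\Lambda,
\]
for all $x\in Z_0:=Z\cap\overline B_{r_1/16}(x_0)$. Put $\Lambda'=4^{2\Lambda+3}$, and take $r_1$ small in terms of $\Lambda$. Suppose $r\le r_1/4$ and $D(x,\cdot)\le2\Lambda'$ on $[r,r_1]$. By \eqref{eq:ode}, $N\le\Lambda+1$ and $t\partial_t\log H\le2\Lambda+3$ on this interval. Hence $D(x,r)\le\Lambda'$. By continuity, $D\le\Lambda'$ for all $r\le r_1$.

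The assertions now follow for $C_1$ large. For the lower bound in \eqref{eq:monotone}, note that $H\le Cr^{2\gamma}$ forces $\Ord_\phi(x,0+)\ge\gamma$.
\end{proof}

\begin{lemma}\label{lem:tangent}
Let $\cC$ be locally compact. Suppose $x_i\in Z_0$, $r_i\to0$, and $\Ord_\phi(x_i,tr_i)\to\alpha$ for every $t>0$. Then a subsequence of $v_i=v_{x_i,r_i}$ converges in $L^2_{\rm loc}$ to a nonzero map that is homogeneous of degree $\alpha$. Moreover, $\cS^k(v)$ is the set of $x\in Z$ at which no tangent map is $(k+1)$-homogeneous.
\end{lemma}

\begin{proof}
By \eqref{eq:doubling} and \cite[Theorem 1.13]{ks}, a subsequence converges. The normalization makes the limit nonzero. For each $T$, \eqref{eq:monotone} gives radii in $[2Tr_i,4Tr_i]$ along which $P/H\to0$. Together with \eqref{eq:directional} applied to $m^\circ$, this shows that the radial energy of $|z|^{-\alpha}v_i(z)$ tends to zero on every annulus. So the limit is homogeneous.

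This applies in particular when $x_i=x$. Now $x\notin\cS^k(v)$ exactly when $v$ is $(\eta_i,r_i,k+1)$-invariant at $x$ for some $\eta_i,r_i\to0$. By compactness and homogeneity, this is equivalent to the existence of a $(k+1)$-homogeneous tangent map.
\end{proof}

\section{$k$-homogeneity and pinching}\label{sec:pinch}

Fix normal coordinates $z$ at $x_0$. In this section, the next, and the Appendix, balls are Euclidean. We may assume that Euclidean and Riemannian distances differ by at most one percent. Let $r_2=r_1/1000$. For $x\in Z_0$ and $r\le r_2$, the \textbf{frequency pinching} is
\[
W(x,r)=\Ord_\phi(x,40r)-\Ord_\phi(x,20r).
\]
For a vector field $\xi$ and a constant $\alpha$, define a seminorm by
\[
\|\xi,\alpha\|_{x,r}^2=\Big(\int_{B_{3r}(x)}\rho^2dz\Big)^{-1}\int_{B_{3r}(x)}\big((\xi\rho-\alpha\rho)^2+\Pi^\circ(\xi,\xi)\big)\,dz.
\]
By \eqref{eq:doubling},
\begin{equation}\label{eq:trivial}
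\|\xi,\alpha\|_{x,r}\le Cr^{-1}\sup_{B_{3r}(x)}|\xi|+|\alpha|.
\end{equation}

\begin{definition}
A point $x\in Z_0$ is \textbf{$(c,k)$-nondegenerate at scale $r$} if there is a $k$-dimensional subspace $L$ such that $r\|\xi,0\|_{x,r}\ge c\dist(\xi,L)$ for all constant vectors $\xi$. Equivalently, the quadratic form $\xi\mapsto r^2\|\xi,0\|^2_{x,r}$ has at most $k$ eigenvalues less than $c^2$. This is a closed condition on $x$.
\end{definition}

\begin{lemma}\label{lem:nondeg}
The following hold for $x\in Z_0$.
\begin{enumerate}
\item[(a)] For each $\eta>0$ there are $c,R>0$ such that, if $r\le R$ and $v$ is not $(\eta,r,k+1)$-invariant at $x$, then $x$ is $(c,k)$-nondegenerate at scale $r$.
\item[(b)] There are $\eta,R>0$ such that $Z_0\subset\cS^{n-1}_{\eta,s,R}(v)$ for all $s<R$.
\item[(c)] If $\Ord(x)\ne1$, there are $c,R>0$ such that $x$ is $(c,n-2)$-nondegenerate at all scales $r\le R$. These constants are uniform on $Z_0\cap\{\Ord\ge1+\eps\}$.
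\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose the quadratic form is less than $c^2|\xi|^2$ on a subspace $L$ of dimension $k+1$. For $\xi\in L$, the integral in Definition \ref{def:strata} is at most $C\int_{B_2}m_{v_{x,r}}(\xi)^2$. Since $d\exp_x(\xi)=\xi+O(r)$, \eqref{eq:directional} bounds this by $C(\eps+C_\eps c^2+r^2)$. Choose $\eps$, and then $c$ and $R$, to make this less than $\eta$.

For (b) and (c), consider $x_i\in Z_0$ and $r_i\to0$. A subsequence of $|v_{x_i,r_i}|$ converges in $L^2_{\rm loc}$ to some $\rho_*$. Its Euclidean smoothed height $H_*(t)$ at the origin is positive for $t=1$. By \eqref{eq:height},
\begin{equation}\label{eq:growth}
H_*(1)\ge4^\alpha H_*(1/2)\quad\text{if }\Ord(x_i)\ge\alpha\text{ for all }i.
\end{equation}
If (b) fails, we can arrange that $\rho_*$ is constant on $B_1$. This contradicts \eqref{eq:growth} with $\alpha=\gamma$.

If (c) fails, we can arrange that $n-1$ eigenvalues tend to zero. After a rotation, a subsequence of the rescaled tensors $\Pi$ converges weakly on $B_2$ to $\nu\,dz_n\otimes dz_n$, for a measure $\nu\ge0$. Also $\rho_*$ depends only on $z_n$. The errors in \eqref{eq:var} tend to zero after rescaling, so
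\[
\int(\dv Y-2\partial_nY^n)\,d\nu=0\quad\text{for all test fields }Y,\qquad\Delta\rho_*^2=2\nu.
\]
The first identity shows that $\nu=c_2\,dz$ for a constant $c_2\ge0$. The second gives $\rho_*^2=c_0+c_1z_n+c_2z_n^2$ with $c_0\ge0$. Hence $H_*(t)=c_0'+c_2't^2$ with $c_0',c_2'\ge0$. This contradicts \eqref{eq:growth} with $\alpha=1+\eps$. If $x_i=x$ for all $i$, then \eqref{eq:height} gives $H_*(t)=H_*(1)t^{2\Ord(x)}$, which forces $\Ord(x)=1$.
\end{proof}

The next lemma takes the place of the comparison of frequencies along a segment in \cite{dmsv,dees,ss}.

\begin{lemma}\label{lem:pinch}
Let $x\in Z_0$, $r\le r_2$ and $y,y'\in Z_0\cap B_{4r}(x)$. Put $\alpha_y=\Ord_\phi(y,20r)$. Then
\begin{gather}
\|z-y,\alpha_y\|^2_{x,r}+r^\gamma\le CW(y,r),\label{eq:radial}\\
\|y-y',0\|^2_{x,r}\le C\big(W(y,r)+W(y',r)\big).\label{eq:two}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{eq:monotone}, there is $t\in[20r,40r]$ with $P(y,t)/H(y,t)+t^\gamma\le CW(y,r)$. The weight $\psi$ for $(y,t)$ is bounded below on $B_{3r}(x)$. So \eqref{eq:doubling} gives $\|Y_y,N(y,t)\|_{x,r}^2\le CW(y,r)$. Moreover $Y_y=z-y+O(r^2)$ and $|N(y,t)-\alpha_y|\le CW(y,r)\le C$. Thus \eqref{eq:radial} follows from \eqref{eq:trivial}.

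Consider the operators $A_y=(z-y)\cdot D-2\alpha_y$. By \eqref{eq:radial} and Cauchy--Schwarz,
\[
\int_{B_{3r}(x)}|A_y\rho^2|\le CW(y,r)^{1/2}\int_{B_{3r}(x)}\rho^2.
\]
Since $[A_y,A_{y'}]=(y'-y)\cdot D$, we have the distributional identity
\[
2(\alpha_y-\alpha_{y'})\rho^2=(A_y+1)A_{y'}\rho^2-(A_{y'}+1)A_y\rho^2.
\]
Test it against a cutoff $\chi$ between $B_r(x)$ and $B_{3r}(x)$. The functions $A_y^*\chi$ and $A_{y'}^*\chi$ are bounded by $C$. Using \eqref{eq:doubling}, we get $|\alpha_y-\alpha_{y'}|\le C(W(y,r)+W(y',r))^{1/2}$. Now \eqref{eq:two} follows from \eqref{eq:radial} and the triangle inequality.
\end{proof}

Points $y_0,\dots,y_k$ are \textbf{$\ell$-independent} if each $y_i$, $i\ge1$, has distance at least $\ell$ from the affine span of its predecessors.

\begin{lemma}\label{lem:span}
Given $c,\lambda,\delta'>0$, there are $\theta,\delta\in(0,1)$ with the following property. Let $r\le r_2$ and let $x$ be $(c,k)$-nondegenerate at scale $\theta r$. Suppose $y_0,\dots,y_k\in Z_0\cap B_{4r}(x)$ are $\lambda r$-independent and
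\[
\alpha-\delta\le\Ord_\phi(y_i,20r)\le\Ord_\phi(y_i,40r)\le\alpha\qquad(0\le i\le k).
\]
Then $\Ord_\phi(x,r)\ge\alpha-\delta'$.
\end{lemma}

\begin{proof}
By \eqref{eq:radial}, $\|z-y_i,\alpha\|_{x,r}\le C\sqrt\delta$ and $r^\gamma\le C\delta$. If $\delta$ is small in terms of $\theta$, then \eqref{eq:doubling} gives $\|z-y_i,\alpha\|_{x,\theta r}\le1$. By \eqref{eq:trivial}, $\|z-x,\alpha\|_{x,\theta r}\le C$. Hence $\|y_i-x,0\|_{x,\theta r}\le C$. By nondegeneracy, each $y_i$ lies within $C\theta r/c$ of a fixed $k$-plane through $x$.

For $\theta$ small, the projections of the $y_i$ to this plane are $\lambda r/2$-independent, so they span it. Thus there are coefficients $b_i$ with
\[
\sum b_i=1,\qquad|b_i|\le C',\qquad\Big|x-\sum b_iy_i\Big|\le C'\theta r,
\]
where $C'$ may depend on $c$ and $\lambda$ but not on $\theta$ or $\delta$. The triangle inequality and \eqref{eq:trivial} give $\|Y_x,\alpha\|_{x,r}\le C'(\theta+\sqrt\delta)$. Therefore $|J/H-\alpha|\le C'(\theta+\sqrt\delta)$ at $(x,r)$. By \eqref{eq:height}, it suffices to take $\theta$ and then $\delta$ small.
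\end{proof}

\section{Mean Flatness}\label{sec:flat}

The \textbf{$k$-th mean flatness} of a measure $\mu$ is
\[
D^k_\mu(x,r)=\inf_Lr^{-k-2}\int_{B_r(x)}\dist(y,L)^2d\mu(y),
\]
with $L$ ranging over affine $k$-planes. We use two known results, for $1\le k\le n-1$.

\begin{theorem}[{\cite[Corollary 1.3]{at}}]\label{thm:at}
Let $S\subset\RR^n$ be Borel with $\mathcal H^k(S)<\infty$, and let $\mu=\mathcal H^k|_S$. If $\int_0^1D^k_\mu(x,r)\,dr/r<\infty$ for $\mu$-a.e.\ $x$, then $S$ is $k$-rectifiable.
\end{theorem}

\begin{theorem}[{\cite[Theorem 3.4]{nv}}]\label{thm:nv}
There are $\delta_R(n),C_R(n)>0$ with the following property. Let $B_{t_j}(x_j)\subset B_{2t}(p)$ be disjoint balls and $\mu=\sum t_j^k\delta_{x_j}$. If
\[
\int_{B_\varrho(q)}\int_0^\varrho D^k_\mu(x,\ell)\,\frac{d\ell}\ell\,d\mu(x)\le\delta_R\varrho^k\qquad\text{whenever }B_\varrho(q)\subset B_{2t}(p),
\]
then $\mu(B_t(p))\le C_Rt^k$.
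\end{theorem}

\begin{lemma}\label{lem:flat}
If $\mu$ is a finite measure on $Z_0$ and $x$ is $(c,k)$-nondegenerate at scale $r\le r_2$, then
\[
D^k_\mu(x,r)\le Cc^{-2}r^{-k}\int_{B_r(x)}W(y,r)\,d\mu(y).
\]
\end{lemma}

\begin{proof}
We may assume $\mu(B_r(x))>0$. Choose $y'\in Z_0\cap B_r(x)$ at which $W(\cdot,r)$ is at most its $\mu$-average over this ball. By \eqref{eq:two} and nondegeneracy, $\dist(y,y'+L)^2\le Cc^{-2}r^2(W(y,r)+W(y',r))$. Integrate in $y$.
\end{proof}

We also record that, by monotonicity,
\begin{equation}\label{eq:telescope}
\int_s^rW(y,\ell)\,\frac{d\ell}\ell\le\Ord_\phi(y,40r)-\Ord_\phi(y,20s).
\end{equation}

\section{Main Results}\label{sec:results}

\subsection{Local Results}
The following covering theorem is proved in the Appendix.

\begin{theorem}\label{thm:cover}
Let $0\le k\le n-1$, $c>0$ and $R\le r_2$. Let $S\subset Z_0$ be an $s$-separated set whose points are $(c,k)$-nondegenerate at all scales in $[s,R]$. Then each ball of radius $r\in[s,R/2]$ contains at most $C(r/s)^k$ points of $S$. The constant is independent of $S$, $s$ and $r$.
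\end{theorem}

\begin{corollary}\label{cor:rect}
The set $S$ of points of $Z_0$ that are $(c,k)$-nondegenerate at all scales in $(0,R]$ is compact and $k$-rectifiable, and $|B_s(S)|\le Cs^{n-k}$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:cover} to maximal $s$-separated subsets. This gives the volume bound. It also shows that $\mu=\mathcal H^k|_S$ satisfies $\mu(B_r(y))\le Cr^k$. If $k=0$, then $S$ is finite. Otherwise Lemma \ref{lem:flat}, Fubini's theorem and \eqref{eq:telescope} give
\[
\int\!\!\int_0^{R}D^k_\mu(x,r)\,\frac{dr}r\,d\mu(x)\le C\int\!\!\int_0^{R}W(y,r)\,\frac{dr}r\,d\mu(y)<\infty.
\]
Now apply Theorem \ref{thm:at}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Countably many sets $Z_0$ cover $Z$, so it suffices to work in one of them. Part (i) is contained in Lemma \ref{lem:order}.

By Lemma \ref{lem:nondeg}(a), $\cS^k(v)\cap Z_0$ lies in a countable union of sets as in Corollary \ref{cor:rect}. Decreasing $R$ only enlarges $\cS^k_{\eta,s,R}(v)$, so its volume bound follows from Lemma \ref{lem:nondeg}(a) and Theorem \ref{thm:cover}. Lemma \ref{lem:nondeg}(b) then gives $\cS^{n-1}(v)=Z$ and (iii). Part (iv) follows from Lemma \ref{lem:nondeg}(c) and Corollary \ref{cor:rect}.
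\end{proof}

\subsection{Proof of Main Theorem}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $F$ be an open cell and $x\in\Gamma(u)\cap u^{-1}(F)$. On a small ball $B$ about $x$, the Fermi splitting has $v\not\equiv0$. By Lemmas \ref{lem:morrey} and \ref{lem:fermi}, Theorem \ref{thm:local} applies on $B$. Since $Z$ has no interior, $\Gamma(u)\cap u^{-1}(F)\cap B=Z$. By Lemma \ref{lem:tangent}, $\Gamma^k(u)\cap u^{-1}(F)\cap B=\cS^k(v)$. Countably many such balls cover $\Gamma(u)\cap u^{-1}(F)$, and $u(\Omega)$ meets only countably many cells. The result follows from Theorem \ref{thm:local}(ii).
\end{proof}

\begin{corollary}\label{cor:dm}
For a harmonic map $u$ from any Riemannian domain to an NPC DM-complex, the stratum $\cS^k(u)$ of \cite{ss} is countably $k$-rectifiable.
\end{corollary}

\begin{proof}
By its definition, $\cS^k(u)$ is covered by countably many sets of the following form: the points of $v^{-1}(0)$ at which no tangent map to $v$ is $(k+1)$-homogeneous. Here $u=(V,v)$ is a local representation in the sense of \cite{dm}, with $v\not\equiv0$. Its metric satisfies $G=(1+O(|v|^2))G_0$ for a product metric $G_0$ \cite[Lemma 22 and Assumption 2]{dm}, and $u$ is locally Lipschitz. So Theorem \ref{thm:local} applies.

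The blow-ups in \cite{ss} are constant multiples of the maps $v_{x,r}$. Both families subconverge to nonzero limits along any sequence of scales. Hence the two kinds of tangent maps agree up to a positive factor, and the sets above lie in $\cS^k(v)$.
\end{proof}

\subsection{Right-angled buildings}
\begin{proof}[Proof of Theorem \ref{thm:building}]
The link of a face of codimension $l$ is a join of $l$ finite sets. Let $T_1,\dots,T_l$ be the cones over these sets; each is a finite union of rays. Near a point of the face, each chamber is an orthant in $\HH^N$, and the chambers are indexed by a choice of one ray in each $T_i$. Let $U_i$ be the union of the $i$-th facets of these orthants. Fermi coordinates about $U_i$ identify a neighborhood of the point with an open subset of $U_i\times T_i$, with metric $\cosh^2(t)\,g_{U_i}+dt^2$.

This is an asymptotic product, and $u$ is locally Lipschitz. So Theorem \ref{thm:local} applies to each singular component $v_i$ that is not identically zero. Locally $\Gamma(u)$ lies in the union of the zero sets of these components, which proves the second estimate.

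If each $v_i$ maps a neighborhood of $x$ into at most two rays, then $u$ maps that neighborhood into an apartment. By Theorem \ref{thm:local}(iv), it remains to prove two facts about $v=v_i$:
\begin{enumerate}
\item at each zero, the order is $1$ or at least $1+\eps_0$, for a fixed $\eps_0>0$;
\item near a zero of order $1$, the map $v$ uses only two rays.
\end{enumerate}

First, any limit $v_*$ of rescalings $\tilde v_j$ as in Lemma \ref{lem:tangent} is energy minimizing. To see this, realize $T_i$ as a union of coordinate half-axes, with a Lipschitz retraction $\mathcal R$ onto it. Let $w=v_*$ outside a compact set. Outside that set, choose a thin annulus on which the weak limit of the energy measures of the $\tilde v_j$ has small mass. Let $\chi$ increase from $0$ to $1$ across the annulus. Apply \eqref{eq:almost} to $\mathcal R(w+\chi(\tilde v_j-v_*))$, truncated at height $\sup|\tilde v_j|$. Since $\omega\to0$, lower semicontinuity shows that the energy of $v_*$ is at most that of $w$, up to an arbitrarily small error.

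Fact (1) now follows from the order gap for harmonic maps into $T_i$ \cite[Theorem 6.3]{gs}.

Suppose $\Ord(x)=1$. By \eqref{eq:monotone} with $\gamma=1$ and continuity in the center, $\Ord_\phi(y,r)\to1$ as $y\to x$ in $Z$ and $r\to0$. A homogeneous minimizer of degree one is a linear map onto a line formed by two rays \cite[Proposition 3.1]{gs}. So, for $y\in Z$ near $x$ and $r$ at most a small $r_*$, the map $v_{y,r}$ is as close as we wish in $L^2(B_1)$ to such a linear map. In particular, two rays each carry almost half of $\int_{B_r(y)}\rho^2$. By continuity this pair of rays does not depend on $r$. Taking $r=r_*$, we see that it is the same for all $y$ sufficiently near $x$.

Now let $z\notin Z$ be near $x$, let $y\in Z$ be a nearest point, and put $r=2d(y,z)$. The ball $B_{r/2}(z)\subset B_r(y)$ contains no zeros, so it is mapped into one ray. By closeness to a linear map, it carries a fraction at least $c(n)>0$ of $\int_{B_r(y)}\rho^2$. This ray must therefore belong to the pair, which proves (2).
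\end{proof}

\subsection{Sharpness}
\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Let $K\subset\RR^n$ be compact and nowhere dense, with positive measure. Choose a bounded sequence of distinct points $x_j\notin K$ whose set of accumulation points is $K$. Choose disjoint balls $B_{r_j}(x_j)$ with $r_j\le2^{-j}\min\{1,\dist(x_j,K)\}$. For a small $\eps>0$, set
\[
f(x)=\eps\exp\Big(-\frac1{r_j}-\frac1{1-|x-x_j|^2/r_j^2}\Big)\quad\text{on }B_{r_j}(x_j),
\]
and $f=0$ elsewhere. Then $f$ is smooth and
\begin{equation}\label{eq:f}
|\nabla f|^2+f|\nabla^2f|\le Cf^2\log^6(1/f).
\end{equation}

Let $v\ge0$ be any continuous function with $\{v>0\}=\{f>0\}$. For $x\in K$, the balls $B_{r_j}(x_j)$ meeting $B_{2r}(x)$ have total diameter $o(r)$. So for each $z\in B_1$ and each unit vector $\xi$, we have $v_{x,r}(z+t\xi)=0$ for all $t\in[0,1]$ outside a set of measure $o(1)$. Hence
\[
\int_0^1\fint_{B_1}|v_{x,r}(z+t\xi)-v_{x,r}(z)|^2\,dz\,dt\ge1-o(1),
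\]
uniformly in $\xi$. Thus $K\subset\cS^0(v)$, and no tangent map at a point of $K$ is $1$-homogeneous. This holds for any smooth metric on the domain.

(a) Identify $\HH^n$ with $\RR^n$ by a diffeomorphism, and let $(x,t)$ be Fermi coordinates about $\HH^n\subset\HH^{n+1}$. Let $X=\{t\ge-f(x)\}$ with its length metric. For small $\eps$, the interior and the boundary of $X$ have negative sectional curvature. So $X$ has curvature at most $0$ by \cite{abb}. It is complete and simply connected, hence NPC. Large cubes in the coordinates $(x,t+f(x))$ make $X$ a complex with smooth cells, with the support of $f$ lying in one open boundary cell. The map $u(x)=(x,0)$ minimizes energy in $\HH^{n+1}$, hence in $X$. Its singular component $\dist(u,\partial X)$ is positive exactly where $f$ is.

(b) Choose $\Xi\in C_c^\infty(1/2,2)$ with $\Xi(1)=0$ and $\Xi'(1)=1$. On $\RR^n\times[0,1/2)$ define
\[
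P(x,t)=x+f\,\Xi(t/f)\nabla f,\qquad G=|dP|^2+\big(dt-\Xi'(t/f)\,df\big)^2,
\]
where terms containing $\Xi$ or $\Xi'$ are zero if $f=0$. The cross terms $\pm2\Xi'\,df\,dt$ cancel. The remaining perturbation is supported where $f/2\le t\le2f$. So \eqref{eq:f} gives
\[
G=|dx|^2+dt^2+O\big(t^2\log^6(1/t)\big),
\]
and the error is $O(t^p)$ for every $p<2$. The map $u(x)=(x,f(x))$ satisfies $u^*G=|dx|^2$ and $P\circ u=\mathrm{id}$. Since $P$ is $1$-Lipschitz for $G$, every competitor $w$ has $\int e(w)\ge\int e(P\circ w)\ge\int e(\mathrm{id})=\int e(u)$. So $u$ is harmonic, and its singular component is $f$.
\end{proof}

\section{Appendix}

We prove Theorem \ref{thm:cover} by a shortened form of the good and bad ball argument of \cite{nv,dmsv}. Constants may depend on $c$, except those written $C(n)$.

\begin{lemma}\label{lem:pack}
There is $\delta'>0$ with the following property. Let $S$, $s$, $r$ be as in Theorem \ref{thm:cover}. Let $B_{t_j}(x_j)$ be disjoint balls with $s\le t_j\le r$, whose centers lie in $S$ and in one ball of radius $r$. If
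\[
\Ord_\phi(x_j,80r)-\Ord_\phi(x_j,20t_j)\le\delta'\quad\text{for all }j,
\]
then $\sum t_j^k\le C(n)r^k$.
\end{lemma}

\begin{proof}
Suppose $k=0$ and there are two centers, at distance $\ell$. Then \eqref{eq:two} at scale $\ell$ gives $c^2\le C\delta'$, which is false for small $\delta'$.

Let $k\ge1$ and $\mu_\ell=\sum_{t_j\le\ell}t_j^k\delta_{x_j}$. We prove that $\mu_t(B_t(p))\le C_Rt^k$ for all $p$ and all $t=2^{-i}r$, by induction from small scales. The claim is trivial for $t<s$. Suppose it holds at all dyadic scales below $t$. Then
\begin{equation}\label{eq:coarse}
\mu_\ell(B_{2\ell}(q))\le C(n)\ell^k\qquad\text{for all $q$ and all }\ell\le2t.
\end{equation}
Indeed, disjointness controls the balls with radii in $(\ell/8,\ell]$, and the induction hypothesis controls the others.

Let $\nu=\mu_t|_{B_t(p)}$. We have $D^k_\nu(x_j,\ell)=0$ unless $B_\ell(x_j)$ contains two centers. In that case all centers in it have radii less than $\ell$. For $\ell\le\varrho\le2t$, Lemma \ref{lem:flat} and \eqref{eq:coarse} therefore give
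\begin{align*}
\int_{B_\varrho(q)}D^k_\nu(x,\ell)\,d\nu(x)&\le C\ell^{-k}\int_{B_\varrho(q)}\int_{B_\ell(x)}W(y,\ell)\,d\mu_\ell(y)\,d\mu_\ell(x)\\
&\le C\int_{B_{2\varrho}(q)}W(y,\ell)\,d\mu_\ell(y).
\end{align*}
Integrate against $d\ell/\ell$ over $(0,\varrho)$. By \eqref{eq:telescope} and \eqref{eq:coarse}, the result is at most $C\delta'\mu_\varrho(B_{2\varrho}(q))\le C\delta'\varrho^k$. If $C\delta'\le\delta_R$, Theorem \ref{thm:nv} completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cover}]
Let $\lambda=\lambda(n)\in(0,1)$ be chosen below. Take $\delta'$ from Lemma \ref{lem:pack}, and then $\theta,\delta$ from Lemma \ref{lem:span}. Put $s'=s/\min\{\theta,\lambda,1/80\}$.

Let $M(\alpha)$ be the supremum of $(s/r)^k\#A$ over all $r\in[s,R/2]$ and all $A\subset S$ that lie in a ball of radius $r$ and satisfy $\Ord_\phi(\cdot,80r)\le\alpha$ on $A$. Since $S$ is finite, $M(\alpha)<\infty$. Also $M(\alpha)=0$ for $\alpha\le0$.

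Fix such $r$ and $A$. For $x\in A$ and $t\le r$, call $(x,t)$ \emph{good} if $t\ge s'$ and the set
\[
A_{x,t}=\{y\in A\cap B_{4t}(x):\Ord_\phi(y,t)>\alpha-\delta\}
\]
contains $k+1$ points that are $\lambda t$-independent. In that case $\Ord_\phi(x,t)\ge\alpha-\delta'$ by Lemma \ref{lem:span}. Let $t_x\ge s$ be the largest $t=2^{-i}r$, $i\ge0$, for which $(x,t)$ is not good.

We claim that there are points $x_j\in A$ such that, with $t_j=t_{x_j}$,
\begin{equation}\label{eq:vitali}
A\subset\bigcup_jB_{4t_j}(x_j),\qquad\sum_jt_j^k\le C(n)r^k.
\end{equation}
If some $t_x=r$, one ball suffices. Otherwise each $(x,2t_x)$ is good. Then \eqref{eq:vitali} follows from Vitali's covering lemma and Lemma \ref{lem:pack}.

If $t_j<s'$, then $B_{4t_j}(x_j)$ contains at most $C\le C(t_j/s)^k$ points of $S$. If $t_j\ge s'$, then $A_{x_j,t_j}$ lies within $\lambda t_j$ of an affine $(k-1)$-plane, and it is empty when $k=0$. So it is covered by $C(n)\lambda^{1-k}$ balls of radius $\lambda t_j$, and
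\[
\#A_{x_j,t_j}\le C(n)\lambda M(\alpha)(t_j/s)^k.
\]
The other points of $A\cap B_{4t_j}(x_j)$ satisfy $\Ord_\phi(\cdot,t_j)\le\alpha-\delta$. They are covered by $C(n)$ balls of radius $t_j/80$, so there are at most $C(n)M(\alpha-\delta)(t_j/s)^k$ of them.

Summing by \eqref{eq:vitali} and taking the supremum over $r$ and $A$, we obtain
\[
M(\alpha)\le C(n)\lambda M(\alpha)+C(n)M(\alpha-\delta)+C.
\]
Choose $\lambda$ with $C(n)\lambda\le1/2$. Then $M(\alpha)\le CM(\alpha-\delta)+C$. Since $\Ord_\phi$ is bounded on $Z_0\times(0,r_1]$, a bounded number of iterations proves the theorem.
\end{proof}

\begin{thebibliography}{DMSV18}

\bibitem[ABB93]{abb} S.~Alexander, I.~D.~Berg, and R.~Bishop, \emph{Geometric curvature bounds in Riemannian manifolds with boundary}, Trans. Amer. Math. Soc. \textbf{339} (1993).

\bibitem[Alp20]{alper} O.~Alper, \emph{On the singular set of free interface in an optimal partition problem}, Comm. Pure Appl. Math. \textbf{73} (2020).

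\bibitem[AT15]{at} J.~Azzam and X.~Tolsa, \emph{Characterization of $n$-rectifiability in terms of Jones' square function: Part II}, Geom. Funct. Anal. \textbf{25} (2015).

\bibitem[BD25]{bd} C.~Breiner and B.~K.~Dees, \emph{Rectifiability of the singular strata for harmonic maps to Euclidean buildings}, arXiv:2502.14049.

\bibitem[Dee22]{dees} B.~K.~Dees, \emph{Rectifiability of the singular set of harmonic maps into buildings}, J. Geom. Anal. \textbf{32} (2022).

\bibitem[DM16]{dm} G.~Daskalopoulos and C.~Mese, \emph{On the singular set of harmonic maps into DM-complexes}, Mem. Amer. Math. Soc. \textbf{239} (2016).

\bibitem[DM25]{dm2} G.~Daskalopoulos and C.~Mese, \emph{Harmonic maps in singular geometry and rigidity}, arXiv:2510.13708.

\bibitem[DMSV18]{dmsv} C.~De~Lellis, A.~Marchese, E.~Spadaro, and D.~Valtorta, \emph{Rectifiability and upper Minkowski bounds for singularities of harmonic $Q$-valued maps}, Comment. Math. Helv. \textbf{93} (2018).

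\bibitem[DMV11]{dmv} G.~Daskalopoulos, C.~Mese, and A.~Vdovina, \emph{Superrigidity of hyperbolic buildings}, Geom. Funct. Anal. \textbf{21} (2011).

\bibitem[FSV24]{fsv} L.~Ferreri, L.~Spolaor, and B.~Velichkov, \emph{Unique continuation for nonlinear variational problems}, arXiv:2408.00405.

\bibitem[GG84]{gg} M.~Giaquinta and E.~Giusti, \emph{Quasi-minima}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{1} (1984).

\bibitem[GS92]{gs} M.~Gromov and R.~Schoen, \emph{Harmonic maps into singular spaces and $p$-adic superrigidity for lattices in groups of rank one}, Publ. Math. IH\'ES \textbf{76} (1992).

\bibitem[HS25]{hs} A.~Halavati and L.~Spolaor, \emph{Carleman estimates for stationary $Q$-valued maps: a variational approach}, arXiv:2508.14388.

\bibitem[HSV17]{hsv} J.~Hirsch, S.~Stuvard, and D.~Valtorta, \emph{Rectifiability of the singular set of multiple valued energy minimizing harmonic maps}, arXiv:1708.02116.

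\bibitem[KS93]{ks} N.~Korevaar and R.~Schoen, \emph{Sobolev spaces and harmonic maps for metric space targets}, Comm. Anal. Geom. \textbf{1} (1993).

\bibitem[Lin89]{lin} F.-H.~Lin, \emph{Nonlinear theory of defects in nematic liquid crystals; phase transition and flow phenomena}, Comm. Pure Appl. Math. \textbf{42} (1989).

\bibitem[LW17]{lw} A.~Lytchak and S.~Wenger, \emph{Area minimizing discs in metric spaces}, Arch. Ration. Mech. Anal. \textbf{223} (2017).

\bibitem[NV17]{nv} A.~Naber and D.~Valtorta, \emph{Rectifiable-Reifenberg and the regularity of stationary and minimizing harmonic maps}, Ann. of Math. \textbf{185} (2017).

\bibitem[SS26]{ss} I.~Stoner and Y.~Sun, \emph{Rectifiability of the singular strata for harmonic maps to DM-complexes}, arXiv:2609.00183.

\bibitem[Wan01]{wang} C.~Wang, \emph{Energy minimizing maps to piecewise uniformly regular Lipschitz manifolds}, Comm. Anal. Geom. \textbf{9} (2001).

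\end{thebibliography}

\end{document}
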